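\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4,amssymb,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bp}{\mathbf{p}}
\allowdisplaybreaks

\begin{document}

\title[Inequivalent Factorisations via Loop Insertion]
{On Inequivalent Factorisations of Permutations via Loop Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two factorisations of a permutation into cycles are equivalent if they differ by interchanges of adjacent disjoint factors. The transitive ones have been counted up to equivalence in genus zero, for permutations with at most three cycles. We count them for any number of cycles and in any genus, keeping track of the lengths of the factors. In genus zero, the generating series is obtained by applying the tree sum of the $x$-$y$ duality twice, with a change of sign in between. For factorisations into transpositions, we deduce rationality in the parameter of ternary trees and asymptotics governed by the intersection numbers of $\psi$-classes.
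\end{abstract}

\maketitle

\section{Introduction}

The enumeration of transitive factorisations in the symmetric group goes back to Hurwitz and is now closely tied to integrable systems and to moduli spaces of curves. Much less is known if factorisations are counted up to the commutation of disjoint factors. This problem dates from the 1980s and also occurs in the semiclassical theory of quantum transport \cite{BHN}. For minimal factorisations, it has been solved one cycle at a time:
\begin{itemize}
\item Permutations with one cycle were treated by Eidswick \cite{Eid} and Longyear \cite{Lon} if the factors are transpositions, and by Springer \cite{Spr} if they are arbitrary cycles.
\item Permutations with two cycles were treated by Goulden, Jackson and Latour \cite{GJL} for transpositions, and by Irving \cite{Irv} in general.
\item Permutations with three cycles were treated by Berkolaiko and Irving \cite{BI}. They also pointed out that a theory explaining the resemblance to ordinary factorisations is missing.
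\end{itemize}
To our knowledge, apart from sums over characters, no formula has been proved for four or more cycles, or for non-minimal factorisations. This article covers all of these cases.

Let us state the problem precisely. A \emph{factorisation} of $\sigma\in S_N$ is a finite sequence of cycles of length at least two whose product is $\sigma$. It is \emph{transitive} if the factors generate a transitive subgroup. Two factorisations are \emph{equivalent} if they are related by repeated interchanges of adjacent factors with disjoint supports. A factorisation with factors of lengths $k_1,\dots,k_r$ has the \emph{weight} $q_{k_1}\cdots q_{k_r}$, where $q_2,q_3,\dots$ are indeterminates. If it is transitive and $\sigma$ has $m$ cycles (fixed points included), then
\begin{align}\label{RH}
\sum_{j=1}^r(k_j-1)=N+m+2g-2
\end{align}
for an integer $g\geq0$, the \emph{genus}, by the Riemann--Hurwitz formula. Minimal means $g=0$.

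Let $H_g(n_1,\dots,n_m)$ be the total weight of the equivalence classes of transitive genus $g$ factorisations of a fixed permutation with cycle lengths $n_1,\dots,n_m$, and let
\begin{align*}
W^{(g)}_m(x_1,\dots,x_m):=\sum_{n_1,\dots,n_m\geq1}H_g(n_1,\dots,n_m)\,x_1^{n_1}\cdots x_m^{n_m}.
\end{align*}
We use three formal coordinates $x,y,z$, related by
\begin{align}\label{curve}
x=z(1-Q(z))^2,\qquad y=z(1-Q(z)),\qquad Q(z):=\sum_{k\geq2}q_kz^{k-1}.
\end{align}
Each triple $x_i,y_i,z_i$ satisfies \eqref{curve}. We write $D_i:=x_i\frac{d}{dx_i}$ and $[m]:=\{1,\dots,m\}$. For minimal factorisations, the result is the following.

\begin{theorem}\label{thm:first}
For $I\subset[m]$ with $|I|\geq2$, let
\begin{align*}
U_I:=\sum_{\tau}\prod_{i\in I}\Big(-\frac{d}{dy_i}\Big)^{r_i(\tau)-1}
\bigg(\prod_{i\in I}\frac{d\log z_i}{dy_i}\prod_{\{i,j\}\in\tau}\frac{z_iz_j}{(z_i-z_j)^2}\bigg),
\end{align*}
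where $\tau$ runs over the trees with vertex set $I$, and $r_i$ denotes the valence of $i$. Put
\begin{align*}
F_{\{i,j\}}:=\frac{2}{(y_i-y_j)^2}-U_{\{i,j\}},\qquad F_I:=-U_I\quad\text{for }|I|\geq3 .
\end{align*}
Then, for every $m\geq2$,
\begin{align*}
W^{(0)}_m+\frac{\delta_{m,2}\,x_1x_2}{(x_1-x_2)^2}
=\sum_{T\in\mathcal G([m])}\prod_{i=1}^mD_i^{r_i(T)-1}
\bigg(\prod_{i=1}^mD_iy_i\prod_{I\in\mathcal I(T)}F_I\bigg),
\end{align*}
with the bicoloured trees $\mathcal G([m])$ and the sets $\mathcal I(T)$ of Definition \ref{def:tree}.
\end{theorem}

This is the case $g=0$ of Theorem \ref{thm:main}, which expresses every $W_m^{(g)}$ as an explicit finite sum. Theorem \ref{thm:asym} derives asymptotics from it, and Section \ref{sec:comp} places inequivalent and ordinary factorisations in one family.

Both sums in Theorem \ref{thm:first} have the shape of Hock's formula for the $x$-$y$ interchange in topological recursion \cite{Hock}, which simplifies a formula of \cite{BCGLS}. We take over the main idea of \cite{Hock}. A derivation which varies a pair of mutually inverse functions, the loop insertion operator, acts through the chain rule as a total derivative, and its iteration generates trees. Here the pair is $y(z)$, $z(y)$. Counting up to commutation amounts to \emph{dividing} by a Schur function. Loop insertion writes this Schur function, at leading order, as the exponential of a sum over trees, and the division becomes a change of sign. Topological recursion itself is not needed.

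Other ingredients have been used before. The reduction to the centre of the group algebra by the theorem of Cartier and Foata appears in \cite{GJ,BI}. Lemma \ref{lem:strip} is a version of the Frobenius formula, compare \cite{KO,RS}, and the polynomial form of Giambelli's formula is as in \cite{ORV}. The passage from coefficients to powers of $D_i$, with the help of non-positive indices, follows \cite{BDKS}. Definition \ref{def:Z} is an instance of the all-genus $x$-$y$ formula \cite{Hock2,ABDKS1}, whose relation to determinants is studied in \cite{ABDKS2}. We prove all of these steps in the form in which we need them. Standard facts on symmetric functions are taken from \cite[Chapter I]{Mac}.

\section{The Long Cycle as First Example}

We first reduce the problem to characters, and then look at the case $m=1$, where the objects of the general proof already appear.

Consider a monoid defined by generators and by commutation relations between certain pairs of distinct generators. The theorem of Cartier and Foata \cite{CF} states that the formal sum of its elements is the inverse of $\sum_S(-1)^{|S|}\prod_{s\in S}s$, where $S$ runs over the sets of pairwise commuting generators. We take the cycles in $S_N$ of length at least two as generators, and let disjoint cycles commute. Sets of pairwise disjoint cycles are the same as permutations. Hence the total weight $M(n_1,\dots,n_m)$ of all classes of factorisations of $\sigma$, transitive or not, is the coefficient of $\sigma$ in the inverse of
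\begin{align*}
\sum_{\pi\in S_N}\Big(\prod_{c\text{ cycle of }\pi}t_{|c|}\Big)\pi,
\qquad t_1:=1,\quad t_k:=-q_k\ \ (k\geq2).
\end{align*}
This element is central. It acts in the irreducible representation $\lambda$ by
\begin{align*}
\Omega(\lambda):=\frac{s_\lambda(t)}{d_\lambda},\qquad d_\lambda:=\frac{\dim\lambda}{|\lambda|!},
\end{align*}
where $s_\lambda(t)$ is the Schur function with power sums $p_k=t_k$. Therefore
\begin{align}\label{char}
M(n_1,\dots,n_m)=\sum_{\lambda\vdash N}\chi^\lambda(\sigma)\frac{d_\lambda}{\Omega(\lambda)} .
\end{align}

For a family $(A_I)$ indexed by the non-empty subsets of $[m]$, the \emph{connected parts} $A^c_I$ are defined recursively by
\begin{align*}
A_I=\sum_{\pi\text{ set partition of }I}\ \prod_{J\in\pi}A_J^c .
\end{align*}
The orbits of a factorisation are unions of cycles of $\sigma$, and factors in different orbits commute. A class thus consists of a set partition of the cycles together with a transitive class for every block. For the family $M_I=M((n_i)_{i\in I})$ this means
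\begin{align}\label{conn}
M^c_{[m]}=\sum_{g\geq0}H_g(n_1,\dots,n_m).
\end{align}

For $m=1$, only hooks contribute to \eqref{char}. Let $V(v):=\sum_{k\geq2}q_kv^k/k$, and define a linear map $\E$ and a kernel $K$ by
\begin{align}
\E[v^jw^k]&:=\prod_{s=1}^j\big(a-s+\tfrac12\big)\prod_{s=1}^k\big(b+s-\tfrac12\big),\label{E}\\
K(a,b)&:=\frac1{a-b}+\E\bigg[\frac{e^{V(w)-V(v)}-1}{v-w}\bigg].\label{K}
\end{align}
In every order in $q$, the argument of $\E$ in \eqref{K} is a polynomial.

\begin{lemma}\label{lem:hook}
For the hook $(\alpha|\beta)$ with arm $\alpha$ and leg $\beta$, we have
$\alpha!\,\beta!\,s_{(\alpha|\beta)}(t)=K(\alpha+\frac12,-\beta-\frac12)$.
\end{lemma}
\begin{proof}
The generating series of hook Schur functions is
\begin{align*}
\sum_{\alpha,\beta\geq0}s_{(\alpha|\beta)}(t)v^\alpha(-w)^\beta
&=\frac{e^{v-w+V(w)-V(v)}-1}{v-w}\\
&=\frac{e^{v-w}-1}{v-w}+e^{v-w}\,\frac{e^{V(w)-V(v)}-1}{v-w}.
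\end{align*}
Apply $(-1)^\beta\alpha!\beta![v^\alpha w^\beta]$. The first summand gives $\frac1{\alpha+\beta+1}$, and $e^{v-w}v^jw^k$ gives \eqref{E}.
\end{proof}

For an integer $n$, put $a=y+\frac n2$, $b=y-\frac n2$ and
\begin{align*}
\gamma_n(y):=\frac{\Gamma(b+\frac12)}{\Gamma(a+\frac12)} .
\end{align*}
This is a rational function of $y$. For $n>0$ its poles are at $y=\frac{\alpha-\beta}2$ with $\alpha+\beta+1=n$, and the residues are $\frac{(-1)^\beta}{\alpha!\beta!}$. So \eqref{char} becomes
\begin{align*}
M(n)=\frac1n[y^{-1}]\frac{\gamma_n(y)}{nK(a,b)},
\end{align*}
expanded first in $q$ and then at $y=\infty$. The coordinate $y$ of \eqref{curve} will arise from this mean content of the hook, and $z$ from the expansion of $K$.

\section{Insertion Operators and Intermediate Correlators}

\subsection{Inserting a cycle}
For a partition $\lambda$, let $\ell_i:=\lambda_i-i+\frac12$ and
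$\bp_k(\lambda):=\sum_{i\geq1}\big(\ell_i^k-(\frac12-i)^k\big)$.
A polynomial $f\in\mathcal P:=\mathbb Q[\bp_1,\bp_2,\dots]$ defines a linear form $L_f$ on symmetric functions by $L_f(s_\lambda):=d_\lambda f(\lambda)$. For $n>0$, we let $p_n$ act by multiplication and set $p_{-n}:=n\frac{\partial}{\partial p_n}$.

\begin{definition}
For $n\in\mathbb Z\setminus\{0\}$, the operator $\mathsf I_n:\mathcal P\to\mathcal P$ is
\begin{align*}
\mathsf I_nf:=\frac1n[y^{-1}]\ \gamma_n(y)\exp\Big(\sum_{k\geq1}\frac{\bp_k}{k}(b^{-k}-a^{-k})\Big)
f\big((\bp_k+a^k-b^k)_k\big),
\end{align*}
with $a=y+\frac n2$, $b=y-\frac n2$ and expansion at $y=\infty$.
\end{definition}

\begin{lemma}\label{lem:strip}
We have $L_f(p_ns)=L_{\mathsf I_nf}(s)$ for every symmetric function $s$.
\end{lemma}
\begin{proof}
Take $s=s_\lambda$, and let $R$ exceed the length of $\lambda$ by at least $|n|$. At $\bp=\bp(\lambda)$, the factor in front of $f$ is the expansion of
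\begin{align}\label{factor}
\frac1n\,\frac{\Gamma(b+R+\frac12)}{\Gamma(b+n+R+\frac12)}\prod_{j=1}^R\frac{b+n-\ell_j}{b-\ell_j}.
\end{align}
The quotient of Gamma functions has poles only for $n>0$. They lie at $b+n=\ell_j$ with $R-n<j\leq R$ and are cancelled by the numerator. Recall that
\begin{align*}
d_\lambda=\frac{\prod_{i<j\leq R}(\ell_i-\ell_j)}{\prod_{i\leq R}\Gamma(\ell_i+R+\frac12)},
\end{align*}
and use this formula to define $d$ for all integer vectors. The residue of \eqref{factor} at $b=\ell_i$ is then $d_{\lambda+ne_i}/d_\lambda$. At that point, $\bp_k(\lambda)+a^k-b^k=\bp_k(\lambda+ne_i)$. Summing the residues gives
\begin{align*}
d_\lambda\,(\mathsf I_nf)(\lambda)=\sum_{i=1}^Rd_{\lambda+ne_i}f(\lambda+ne_i).
\end{align*}
The Murnaghan--Nakayama rule reads $p_ns_\lambda=\sum_is_{\lambda+ne_i}$. Here $s$ is extended antisymmetrically in the $\ell_j$, and by zero if some $\ell_j<\frac12-R$. The extension of $d$ has the same two properties and $f$ is symmetric, so the claim follows.
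\end{proof}

The form $L_1$ is the specialisation $p_k=\delta_{k,1}$, so
$s_\lambda(t)=L_1\big(e^{-\sum_kq_kp_{-k}/k}s_\lambda\big)$.
By the lemma, $\Omega$ and $1/\Omega$ lie in $\mathcal P[[q]]$. Formula \eqref{char} says
\begin{align}\label{ML}
M(n_1,\dots,n_m)=L_{1/\Omega}(p_{n_m}\cdots p_{n_1}1)
=\big(\mathsf I_{n_1}\cdots\mathsf I_{n_m}\Omega^{-1}\big)\big|_{\bp=0},
\end{align}
and we use this to define $M$ for all non-zero integers $n_i$. Let $\Omega_I$ be the value of $\Omega$ at $\bp_k=\sum_{i\in I}(a_i^k-b_i^k)$.

To separate the genera, we replace $q_k$ by $\hbar^{k-1}q_k$ and divide the variables $y,a,b,v,w$ by $\hbar$. We keep the same names. \emph{From now on}, therefore,
\begin{align*}
a_i=y_i+\frac{\hbar n_i}2,\qquad b_i=y_i-\frac{\hbar n_i}2,
\end{align*}
the shifts $s-\frac12$ in \eqref{E} carry a factor $\hbar$, and $V$ is replaced by $V/\hbar$ in \eqref{K}. We normalise $\gamma_n(y)=\prod_k(y+\hbar k)^{-1}$ for $n>0$, where $k=\frac{1-n}2,\frac{3-n}2,\dots,\frac{n-1}2$, and $\gamma_{-n}=1/\gamma_n$. The sum of $k^{2r}$ over these $k$ is an odd polynomial $c_r(n)$ of degree $2r+1$. For both signs of $n$ we get
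\begin{align}\label{gamma}
y^n\gamma_n(y)=\exp\sum_{r\geq1}\frac{c_r(n)}{2r}\frac{\hbar^{2r}}{y^{2r}}
=1+\hbar^2\frac{n^3-n}{24y^2}+\cdots,
\end{align}
which also makes sense for an indeterminate $n$. Define
\begin{align*}
\Delta_I&:=\prod_{\substack{i,j\in I\\ i<j}}\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)}
=\prod_{\substack{i,j\in I\\ i<j}}\bigg(1+\frac{\hbar^2n_in_j}{(y_i-y_j)^2-\frac{\hbar^2}4(n_i+n_j)^2}\bigg),\\
C_I&:=\Delta_I\prod_{i\in I}y_i^{n_i}\gamma_{n_i}(y_i).
\end{align*}
We expand in $\hbar$, with coefficients in the ring
\begin{align*}
\cA:=\mathbb Q[y_i^{\pm1},(y_i-y_j)^{-1}][[q]].
\end{align*}
The symbol $\Res_I$ means expansion in the sector $|y_1|\ll\dots\ll|y_m|$, followed by extraction of the coefficient of $\prod_{i\in I}y_i^{-1}$. We write $\Res=\Res_{[m]}$.

\begin{proposition}\label{prop:res}
For non-zero integers $n_i$, the family
$\widetilde M_I:=\Res_I\prod_{i\in I}\frac{y_i^{-n_i}}{\hbar n_i}\cdot\frac{C_I}{\Omega_I}$
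has the connected part
\begin{align*}
\widetilde M^c_{[m]}=\begin{cases}
\sum_g\hbar^{2g-2+m}H_g(n_1,\dots,n_m)&\text{if all }n_i>0,\\
n_1&\text{if }m=2\text{ and }n_1=-n_2>0,\\
0&\text{otherwise.}\end{cases}
\end{align*}
\end{proposition}
\begin{proof}
In \eqref{ML}, the exponential belonging to $\mathsf I_{n_j}$ is evaluated at $\bp_k=\sum_{i<j}(a_i^k-b_i^k)$. It gives the factors of $\Delta_{[m]}$ with second index $j$, expanded in $1/y_j$. Hence $\widetilde M_{[m]}$ is $\hbar^{-\sum n_i}M$ with rescaled $q_k$. The first case follows from \eqref{RH} and \eqref{conn}.

If $n_j<0$, the derivation $p_{n_j}$ in \eqref{ML} removes one factor $p_{n_i}$ with $i<j$ and $n_i=-n_j$, and produces the weight $n_i$. So in the expansion of $M$ over set partitions, a negative index only occurs in such a block $\{i,j\}$. This gives the other two cases.
\end{proof}

\subsection{Loop insertion}
It remains to compute $\Omega_I$. The tool is the following form of Lagrange inversion. Its proof is the chain rule computation with which \cite{Hock} attaches an edge to a tree. The derivative $\partial_\varepsilon$ at fixed $y$ is the loop insertion operator.

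\begin{lemma}\label{lem:loop}
Let $\zeta$ be the formal solution of $\zeta=y+\varepsilon h(\zeta)$. Then
\begin{align*}
f(\zeta)\frac{d\zeta}{dy}=\sum_{k\geq0}\frac{\varepsilon^k}{k!}\partial_y^k\big(h^kf\big)(y),\qquad
f(\zeta)=f(y)+\sum_{k\geq1}\frac{\varepsilon^k}{k!}\partial_y^{k-1}\big(h^kf'\big)(y).
\end{align*}
\end{lemma}
\begin{proof}
Differentiating $\zeta-\varepsilon h(\zeta)=y$ gives $\partial_\varepsilon\zeta=h(\zeta)\partial_y\zeta$. Consequently,
\begin{align*}
\partial_\varepsilon\big(f(\zeta)\partial_y\zeta\big)=\partial_y\big((hf)(\zeta)\partial_y\zeta\big),\qquad
\partial_\varepsilon f(\zeta)=(hf')(\zeta)\partial_y\zeta .
\end{align*}
Iterate and set $\varepsilon=0$.
\end{proof}

\begin{definition}[Intermediate correlators]\label{def:Z}
Let $\cS(s):=\frac{e^{s/2}-e^{-s/2}}{s}$ and
\begin{align*}
G(u,z)&:=\frac1{\cS(\hbar u)}\exp\Big(u\big(\cS(\hbar uz\partial_z)-1\big)\big(z-zQ(z)\big)\Big),\\
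B_{ij}&:=\frac{(v_i-w_i)(v_j-w_j)}{(v_i-w_j)(w_i-v_j)} .
\end{align*}
Let $O_i^{(0)}$ be the identity, and for $r\geq1$ let
\begin{align*}
O_i^{(r)}f:=n_iz_i^{n_i}\Big(-\frac d{dy_i}\Big)^{r-1}\Big(z_i^{-n_i}\frac{d\log z_i}{dy_i}f\Big).
\end{align*}
With $v_i=z_ie^{\hbar u_i/2}$ and $w_i=z_ie^{-\hbar u_i/2}$, define
\begin{align*}
Z_I:=\sum_{(r_i)\in\mathbb Z_{\geq0}^I}\ \prod_{i\in I}O_i^{(r_i)}\
\Big[\prod_{i\in I}u_i^{r_i}\Big]\prod_{i\in I}G(u_i,z_i)\prod_{\substack{i,j\in I\\ i<j}}(1+B_{ij}).
\end{align*}
\end{definition}

In every order in $\hbar$, the sum is finite. Both $Z_I$ and $C_I$ belong to $1+\hbar^2\cA[n_1,\dots,n_m][[\hbar^2]]$.

\begin{proposition}\label{prop:Omega}
For indeterminates $n_i$, we have
$C_I\,\Omega_I=Z_I\prod_{i\in I}(y_i/z_i)^{n_i}$.
\end{proposition}
\begin{proof}
We work order by order in $q$, with Laurent series in $\hbar$.

\emph{Step 1.} For independent variables $a_i,b_i$, we claim
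\begin{align}\label{Giam}
\Omega_I\det\Big(\frac1{a_i-b_j}\Big)_{i,j\in I}=\det\big(K(a_i,b_j)\big)_{i,j\in I}.
\end{align}
By rescaling, we may take $\hbar=1$. Let $\lambda$ have the Frobenius coordinates $(\alpha_i|\beta_i)_{i\in I}$, and set $a_i=\alpha_i+\frac12$, $b_i=-\beta_i-\frac12$. Then $\bp_k(\lambda)=\sum_i(a_i^k-b_i^k)$. Giambelli's formula $s_\lambda=\det(s_{(\alpha_i|\beta_j)})$ and Lemma \ref{lem:hook}, used for general $q$ and for $q=0$, give \eqref{Giam} at these points. They are Zariski dense, and \eqref{Giam} is a rational identity in every order in $q$.

\emph{Step 2.} The coefficient of $\hbar^r$ in $\E[v^j]$ is $a^{j-r}$ times a polynomial in $j$, and similarly for $w$. Thus $\E$ is the product of an operator in $v$ and an operator in $w$. Each is a power series in $\hbar$ of differential operators, followed by $v=a$ or $w=b$. In this form, $\E$ acts on rational functions. The relation $\E[v^{j+1}]=(a-\hbar(j+\frac12))\E[v^j]$ persists for negative $j$ by polynomiality. For $j\geq0$ we obtain
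\begin{align*}
\E\Big[\frac{w^j}{v^{j+1}}\Big]=\frac{\rho_j-\rho_{j+1}}{a-b},\qquad
\rho_j:=\prod_{s=1}^j\frac{b+\hbar(s-\frac12)}{a+\hbar(s-\frac12)} .
\end{align*}
Summing over $j$ as a series in $1/a$ gives $\E[\frac1{v-w}]=\frac1{a-b}$. So $K=\E\big[\frac{e^{(V(w)-V(v))/\hbar}}{v-w}\big]$. We pull the operators out of the rows and columns in \eqref{Giam} and evaluate both Cauchy determinants:
\begin{align}\label{Cauchy}
\frac{\Omega_I\Delta_I}{\prod_i(a_i-b_i)}
=\Big(\prod_i\E_i\Big)\bigg[\prod_i\frac{e^{(V(w_i)-V(v_i))/\hbar}}{v_i-w_i}\prod_{i<j}(1+B_{ij})\bigg].
\end{align}
Expand the last product over graphs on $I$. An isolated vertex contributes a separate factor $K(a_i,b_i)$. At every other vertex, the pole at $v_i=w_i$ is cancelled. We can therefore substitute $a_i,b_i=y_i\pm\hbar n_i/2$ in each term.

\emph{Step 3.} We treat one vertex, with all other variables as parameters. Write
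$\llbracket\sum_ru^rf_r(y)\rrbracket:=\sum_r(-\partial_y)^rf_r(y)$.
The exponent $r=-1$ will occur only with coefficients in $y^{-n}\mathbb Q(n)[y^{\pm1}]$, where $\partial_y$ is invertible. We claim
\begin{align}\label{vertex}
\gamma_n(y)\,\E[f]=\big\llbracket y^{-n}e^{uy(\cS(\hbar u)-1)}f(ye^{\hbar u/2},ye^{-\hbar u/2})\big\rrbracket
\end{align}
if $f(v,w)$ has no pole along $v=w$, and also if $f=\frac1{v-w}$. From $(-\partial_y)^ky^{k-n}=k!\binom{n-1}ky^{-n}$ we get
\begin{align}\label{base}
\big\llbracket y^{-n}e^{uy(\cS(\hbar u)-1)}\big\rrbracket=\cS(\hbar\partial_y)^{n-1}y^{-n}=\gamma_n(y).
\end{align}
For positive integers $n$, the second equality is the formula for the $(n-1)$-st central difference of $1/y$. It extends to all $n$ by polynomiality.

For $f=v^jw^k$, both sides of \eqref{vertex} equal $\gamma_{n-j-k}(y-\hbar\frac{j-k}2)$, by \eqref{E} and \eqref{base}. In every order in $\hbar$, both sides are finite linear combinations of the partial derivatives of $f$ at $(y,y)$. Their agreement on monomials therefore proves \eqref{vertex} in the regular case. For $f=\frac1{v-w}$ we have $v-w=\hbar uy\cS(\hbar u)$. By \eqref{base} for $n+1$, the right-hand side is
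$\hbar^{-1}\cS(\hbar\partial_y)^{n-1}(-\partial_y)^{-1}y^{-n-1}=\gamma_n(y)/(\hbar n)$, as required.

\emph{Step 4.} Apply \eqref{vertex} to $e^{(V(w)-V(v))/\hbar}\frac{f}{v-w}$, where either $f=1$ or $f$ vanishes along $v=w$. At $v,w=ye^{\pm\hbar u/2}$ the exponent equals $-u\,\cS(\hbar uy\partial_y)(yQ(y))$. So the result is
\begin{align*}
\frac1\hbar\big\llbracket e^{-uyQ(y)}\,u^{-1}y^{-n-1}G(u,y)f(ye^{\hbar u/2},ye^{-\hbar u/2})\big\rrbracket .
\end{align*}
Now use Lemma \ref{lem:loop} with $\varepsilon h(y)=yQ(y)$, for which $\zeta=z$. It gives
\begin{align*}
\frac1\hbar\Big\llbracket u^{-1}z^{-n}\frac{d\log z}{dy}\,G(u,z)f(ze^{\hbar u/2},ze^{-\hbar u/2})\Big\rrbracket
=\frac{z^{-n}}{\hbar n}\sum_{r\geq0}O^{(r)}[u^r]\,Gf .
\end{align*}
The term $r=0$ is present only for $f=1$, where it comes from $(-\partial_y)^{-1}\big(z^{-n}\frac{d\log z}{dy}\big)=z^{-n}/n$. Multiplying \eqref{Cauchy} by $\prod_i\hbar n_iy_i^{n_i}\gamma_{n_i}(y_i)$ and using this at every vertex completes the proof.
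\end{proof}

\section{Functional Relation}

\subsection{Trees}
We need the trees of \cite{BCGLS,Hock}, because they relate connected parts to logarithms.

\begin{definition}[Trees]\label{def:tree}
For $|I|\geq2$, let $\mathcal G(I)$ be the set of bicoloured trees whose white vertices are the elements of $I$, and whose black vertices are unlabelled and have valence at least two. We identify a black vertex with its set of neighbours. The collection of these sets is $\mathcal I(T)$, and $r_i(T)$ is the valence of $i\in I$.
\end{definition}

A family $(A_I)$ in $1+\hbar^2\cA[n_1,\dots,n_m][[\hbar^2]]$ can be written uniquely as
$A_I=\prod_{\emptyset\neq J\subset I}(1+e_J)$ with $e_J=O(\hbar^2)$. We say that it has the \emph{tree weights} $(\beta_J)_{|J|\geq2}$ if
\begin{align*}
e_J=\hbar^{2|J|-2}\beta_J+O(\hbar^{2|J|})\qquad\text{for all }|J|\geq2 .
\end{align*}
Tree weights add under multiplication of families and change sign under inversion.

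\begin{lemma}\label{lem:hyper}
The family $(A_I)$ has the tree weights $(\beta_J)$ if and only if
\begin{align*}
A_I^c=\hbar^{2|I|-2}\sum_{T\in\mathcal G(I)}\prod_{J\in\mathcal I(T)}\beta_J+O(\hbar^{2|I|})
\qquad\text{for all }|I|\geq2 .
\end{align*}
\end{lemma}
\begin{proof}
Expanding the product gives
$A_I^c=\prod_{i\in I}A_{\{i\}}\sum_{\mathcal H}\prod_{J\in\mathcal H}e_J$.
Here $\mathcal H$ runs over the connected hypergraphs on $I$ with edges of size at least two. They satisfy $\sum_{J\in\mathcal H}(|J|-1)\geq|I|-1$, with equality exactly when $\mathcal H=\mathcal I(T)$ for some $T\in\mathcal G(I)$. This proves one direction.

The converse follows by induction on $|I|$. The hypergraphs containing the edge $I$ contribute $e_I(1+O(\hbar^2))$. By the induction hypothesis, the others contribute, up to $O(\hbar^{2|I|})$, the trees with more than one black vertex.
\end{proof}

\begin{lemma}\label{lem:exp}
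The family $(Z_I)$ has the tree weights $U_J\prod_{i\in J}n_i$.
\end{lemma}
\begin{proof}
Expand $\prod(1+B_{ij})$ in Definition \ref{def:Z} over graphs. The contribution of a graph is the product of those of its components, so $Z_I^c$ is the sum over connected graphs. We have $G=1+O(\hbar^2)$ and
$B_{ij}=\hbar^2u_iu_j\frac{z_iz_j}{(z_i-z_j)^2}+O(\hbar^4)$. Hence
\begin{align}\label{Zc}
Z_I^c=\hbar^{2|I|-2}\sum_{\tau}\prod_{i\in I}O_i^{(r_i(\tau))}\prod_{\{i,j\}\in\tau}\frac{z_iz_j}{(z_i-z_j)^2}+O(\hbar^{2|I|}),
\end{align}
summed over the trees $\tau$ on $I$.

Let $l(y):=\log z(y)$, and let $\zeta=y-\sum_{s=1}^r\varepsilon_sh_s(\zeta)$ for arbitrary functions $h_s$. For a non-empty $P\subset[r]$, Lemma \ref{lem:loop} gives
\begin{align*}
\Big[\prod_{s\in P}\varepsilon_s\Big]f(\zeta)=-(-\partial_y)^{|P|-1}\Big(f'\prod_{s\in P}h_s\Big).
\end{align*}
We use this once for $f=e^{-nl}$ and once for $f=-nl$. Since the first function is the exponential of the second,
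\begin{align}\label{split}
O^{(r)}(h_1\cdots h_r)=\sum_{\pi\text{ set partition of }[r]}\ \prod_{P\in\pi}n\,(-\partial_y)^{|P|-1}\Big(l'\prod_{s\in P}h_s\Big).
\end{align}

Apply \eqref{split} successively at the vertices of $\tau$ in \eqref{Zc}. This is possible because, $\tau$ being a tree, the edges at the next vertex always lie in different factors. We obtain a sum over trees $\tau$ with a set partition of the edges at each vertex. Splitting every vertex according to its partition cuts $\tau$ into subtrees, whose vertex sets form $\mathcal I(T)$ for some $T\in\mathcal G(I)$. Conversely, $T$ and a tree on each $J\in\mathcal I(T)$ determine $\tau$ and the partitions. The sum over the trees on $J$ is $U_J\prod_{i\in J}n_i$, and Lemma \ref{lem:hyper} applies.
\end{proof}

\subsection{Main Theorem}
We can now count in all genera.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $A_I:=C_I^2/Z_I$. We have $W_1^{(0)}=y_1$, and for all $(g,m)\neq(0,1)$
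\begin{align}\label{main}
&W_m^{(g)}+\frac{\delta_{g,0}\delta_{m,2}\,x_1x_2}{(x_1-x_2)^2}\\
&\qquad=\sum_{r_1,\dots,r_m\geq1}\prod_{i=1}^mD_i^{r_i-1}
\bigg(\prod_{i=1}^mD_iy_i\cdot\big[\hbar^{2g-2+2m}n_1^{r_1}\cdots n_m^{r_m}\big]A^c_{[m]}\bigg).\nonumber
\end{align}
The sum is finite.
\end{theorem}
\begin{proof}
Since $x=y^2/z$, Proposition \ref{prop:Omega} gives
\begin{align}\label{AOmega}
A_I=\frac{C_I}{\Omega_I}\prod_{i\in I}\Big(\frac{x_i}{y_i}\Big)^{n_i}.
\end{align}
At $n_i=0$ we have $a_i=b_i$, so $A_I=A_{I\setminus\{i\}}$ there, with $A_\emptyset=1$. It follows that $A^c_{[m]}-\delta_{m,1}$ vanishes at $n_i=0$. For $(g,m)\neq(0,1)$, we therefore have a polynomial
\begin{align*}
R(n):=\frac{[\hbar^{2g-2+2m}]A^c_{[m]}}{n_1\cdots n_m}\in\cA[n_1,\dots,n_m].
\end{align*}

The ring $\cA$ has the same description in the coordinates $x_i$ as in the $y_i$. Residues of differential forms are the same in both coordinates, since by Lemma \ref{lem:loop} the change of variable alters the integrand by total derivatives. So, for every $n\in\mathbb Z^m$, the coefficient of $\prod_ix_i^{n_i}$ in the sector expansion of the right-hand side of \eqref{main} is
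\begin{align}\label{coef}
\Res\ R(n)\prod_{i=1}^mx_i^{-n_i}.
\end{align}

Suppose first that all $n_i$ are non-zero. The residue of a product over the blocks of a set partition factorises. By \eqref{AOmega}, the expression \eqref{coef} therefore equals $[\hbar^{2g-2+m}]\widetilde M^c_{[m]}$. By Proposition \ref{prop:res}, this is the corresponding coefficient of the left-hand side of \eqref{main}. The same proposition gives $H_0(n)=\frac1n\Res x^{-n}=[x^n]y$ for $n>0$.

It remains to show that \eqref{coef} vanishes if some $n_i=0$. Consider $\partial_{n_i}\log A_I$ at $n_i=0$, for $i\in I$, in a fixed order in $q$, $\hbar$ and the other $n_j$. In \eqref{AOmega}, the factors $\Omega_I$ and $(x_i/y_i)^{n_i}$ contribute polynomials in the $y$'s. The factor $C_I$ contributes multiples of $y_i^{-2r}$ and $(y_i-y_j)^{-2r}$ with $r\geq1$. All of these are total $y_i$-derivatives. Moreover, all $A_J$ are independent of $y_i$ at $n_i=0$. Hence $\partial_{n_i}A^c_{[m]}|_{n_i=0}$ is coefficientwise a total $y_i$-derivative, and so is $R|_{n_i=0}$. The residue \eqref{coef} is zero.
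\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
The family $(C_I)$ has the tree weights $\frac{n_in_j}{(y_i-y_j)^2}$ for $J=\{i,j\}$, and $0$ for $|J|\geq3$. By Lemma \ref{lem:exp}, the family $A_I=C_I^2/Z_I$ has the tree weights $F_J\prod_{i\in J}n_i$. Lemma \ref{lem:hyper} yields
\begin{align*}
[\hbar^{2m-2}]A^c_{[m]}=\sum_{T\in\mathcal G([m])}\prod_{i=1}^mn_i^{r_i(T)}\prod_{J\in\mathcal I(T)}F_J ,
\end{align*}
which we insert into \eqref{main}.
\end{proof}

\subsection{Examples}
For factorisations into transpositions, we set $q_2=1$ and all other $q_k=0$. Then
\begin{align}\label{transp}
x=z(1-z)^2,\qquad y=z(1-z),\qquad D=\frac{z(1-z)}{1-3z}\frac d{dz}.
\end{align}
For $m=3$, the four trees of $\mathcal G([3])$ give, with $\{i,j,k\}=\{1,2,3\}$,
\begin{align*}
W_3^{(0)}=D_1D_2D_3\sum_{i=1}^3&\frac{z_i}{(1-2z_i)(z_i-z_j)(z_i-z_k)}\\
&\times\bigg(1+\frac{(1-z_i)(1-3z_i+z_j)(1-3z_i+z_k)}{(1-3z_i)(1-z_i-z_j)(1-z_i-z_k)}\bigg).
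\end{align*}
The first coefficient is $H_0(1,1,1)=24$. This is the ordinary Hurwitz count, as it must be, since $S_3$ contains no disjoint transpositions.

For $m=4$, the formula gives $H_0(1,1,1,1)=1578$. This agrees with \eqref{char}: the identity of $S_4$ has $2550$ classes of factorisations into six transpositions, and $972$ of them are not transitive.

\section{Comparison with other Results}\label{sec:comp}

For $m=1$, put $h:=W_1^{(0)}/x=1/(1-Q(z))$. Then $z=xh^2$ and
\begin{align*}
h=1+\sum_{k\geq2}q_kx^{k-1}h^{2k-1},
\end{align*}
which is the generating function form of the result of \cite{Spr}. For transpositions it is the equation $h=1+xh^3$ of ternary trees, and we recover $H_0(n)=\frac1{2n-1}\binom{3n-3}{n-1}$ from \cite{Eid,Lon}.

For $m=2$, Theorem \ref{thm:first} reads
\begin{align*}
W_2^{(0)}=D_1D_2\log\frac{(y_1-y_2)^2}{(z_1-z_2)(x_1-x_2)} .
\end{align*}
For transpositions, the argument of the logarithm equals $1+x_1x_2h_1h_2\frac{h_1-h_2}{x_1-x_2}$, which is the result of \cite{GJL}.

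The proof also accounts for the resemblance to ordinary factorisations observed in \cite{BI}. For a positive integer $\nu$, count $\nu$-tuples of classes whose concatenation is a transitive factorisation of $\sigma$. This replaces $\Omega^{-1}$ by $\Omega^{-\nu}$ in \eqref{char}. The arguments above apply without change and give Theorems \ref{thm:first} and \ref{thm:main} with the same $y$ and $z$, and with
\begin{gather*}
x=z(1-Q(z))^{1+\nu},\qquad A_I=\frac{C_I^{1+\nu}}{Z_I^{\nu}},\\
F_{\{i,j\}}=\frac{1+\nu}{(y_i-y_j)^2}-\nu U_{\{i,j\}},\qquad F_I=-\nu U_I\quad(|I|\geq3).
\end{gather*}
Now replace $q_k$ by $q_k/\nu$ and let $\nu\to\infty$. Then $\Omega^{-\nu}$ tends coefficientwise to the eigenvalue of $\exp\sum_kq_k\mathsf K_k$, where $\mathsf K_k$ is the sum of all $k$-cycles. This counts ordinary factorisations with $r$ factors, divided by $r!$, and $x$ tends to $ze^{-Q(z)}$. The two problems are thus the members $\nu=1$ and $\nu=\infty$ of one family.

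\section{Higher Genus}

We finish with two consequences of Theorem \ref{thm:main} which hold in every genus.

\begin{corollary}\label{cor:rat}
Let $2g-2+m>0$ and let $Q$ be a polynomial. Then $W_m^{(g)}$ is a rational function of $z_1,\dots,z_m$. For transpositions, its poles lie on $z_i\in\{\frac13,\frac12,1\}$ and $z_i+z_j=1$.
\end{corollary}
\begin{proof}
Every term of \eqref{main} is rational in the $z_i$. By \eqref{transp}, the only further denominators for transpositions are $z_i$ and $z_i-z_j$. They cancel, because $W_m^{(g)}$ is a power series in the $z_i$.
\end{proof}

For example, \eqref{main} gives for transpositions and $(g,m)=(1,1)$
\begin{align*}
W_1^{(1)}&=\frac{D-D^3}{24}\,\frac{1-3z}{z(1-z)(1-2z)}-\frac{D^2}8\,\frac1{(1-2z)^2}+\frac D{12}\,\frac1{(1-2z)^3}\\
&=x^2+27x^3+428x^4+5325x^5+\cdots .
\end{align*}
The displayed coefficients agree with \eqref{char}.

For the second consequence, we use the ELSV formula \cite{ELSV}. Let $2g-2+m>0$ and $r=N+m+2g-2$. It states that the number of all transitive factorisations of a fixed permutation with cycle lengths $n_1,\dots,n_m$ into $r$ transpositions is
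\begin{align}\label{ELSV}
r!\,\prod_{i=1}^m\frac{n_i^{n_i+1}}{n_i!}\int_{\overline{\mathcal M}_{g,m}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_i(1-n_i\psi_i)},
\end{align}
where $\lambda_j$ are the Hodge classes and $\psi_i$ the cotangent line classes. As in \cite{OP}, large cycles isolate the top degree part of the integral.

\begin{theorem}\label{thm:asym}
Let $2g-2+m>0$, and let $N=\sum_in_i\to\infty$ with $n_i/N\to\xi_i>0$. For factorisations into transpositions,
\begin{align*}
H_g(n_1,\dots,n_m)\sim\Big(\frac{243}2\Big)^{g-1+\frac m2}\Big(\frac{27}4\Big)^N
\prod_{i=1}^m\sqrt{\frac{n_i}{2\pi}}\int_{\overline{\mathcal M}_{g,m}}\frac1{\prod_i(1-n_i\psi_i)} .
\end{align*}
\end{theorem}
\begin{proof}
Put $k=g-1+m$ and $\kappa(z):=-\frac{d^2\log x}{dy^2}$. The function $x(z)$ has a critical point at $z=\frac13$. There $x=\frac4{27}$, $y=\frac29$ and $\kappa=\kappa_0:=\frac{243}2$.

The coefficients of $R$ have no poles in the region $0<|z_1|<\dots<|z_m|<\frac12$. So \eqref{coef} gives
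\begin{align}\label{contour}
H_g(n)=\oint R(n)\prod_{i=1}^m\frac{x_i^{-n_i}dy_i}{2\pi\mathrm i},
\qquad |z_i|=\frac13-\frac{m+1-i}{\sqrt N}.
\end{align}
On these circles, $|y_i-y_j|\geq\frac1{3\sqrt N}$. With $\theta_i=\arg z_i\in[-\pi,\pi]$ and some $c>0$, we also have
\begin{align}\label{Gauss}
|x_i|^{-n_i}=O\big((27/4)^{n_i}e^{-cN\theta_i^2}\big).
\end{align}

We next count degrees in the $n_i$. The operator $O^{(r)}$ has degree $r$ in $n$, with leading term $(n\frac{d\log z}{dy})^r$. In the exponent of $G$, the power $\hbar^{2j}$ comes with $u^{2j+1}$. In all other factors of Definition \ref{def:Z}, the degrees in $u$ and $\hbar$ agree. Hence $[\hbar^{2j}]Z_I$ has degree at most $3j$, and the terms of degree $3j$ sum to
$\exp\big(-\frac{\hbar^2}{24}\sum_in_i^3\frac{d^2\log z_i}{dy_i^2}\big)$.
The same holds for $C_I$ with $y_i$ in place of $z_i$, by \eqref{gamma}. Therefore
\begin{align*}
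\frac{A_I}{\Delta_I}=\frac{C_I}{Z_I}\prod_{i\in I}y_i^{n_i}\gamma_{n_i}(y_i)
=\prod_{i\in I}e^{\hbar^2n_i^3\kappa(z_i)/24}+\sum_{j\geq1}\hbar^{2j}E_{I,j},
\end{align*}
where $E_{I,j}$ has degree at most $3j-1$ in the $n_i$.

By Proposition \ref{prop:Omega}, the coefficients of $C_I/Z_I$ are power series in the $z_i$. As rational functions, they thus have no poles at $z_i=z_j$. On the contours we get $E_{I,j}=O(N^{3j-1})$, while $[\hbar^{2j}]\Delta_I=O(N^{3j})$. So $R=O(N^{3k-m})$, and the $E_{I,j}$ contribute only $O(N^{3k-m-1})$.

Substitute $y_i=\frac29+\eta_i/\sqrt{\kappa_0N}$ near the critical point. By \eqref{Gauss} and dominated convergence in the variables $\sqrt N\theta_i$,
\begin{align}\label{limit}
H_g(n)=\Big(\frac{27}4\Big)^N\kappa_0^{k-\frac m2}N^{3k-\frac{3m}2}\big(J(\xi)+o(1)\big),
\end{align}
where
\begin{align*}
J(\xi):=\int\prod_{i=1}^m\frac{e^{\xi_i\eta_i^2/2}d\eta_i}{2\pi\mathrm i\,\xi_i}\
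[\hbar^{2k}]\Big(\prod_{i=1}^me^{\hbar^2\xi_i^3/24}\cdot\Delta^c_{[m]}\big|_{y=\eta,\,n=\xi}\Big).
\end{align*}
The integral runs over vertical lines with $\operatorname{Re}\eta_1<\dots<\operatorname{Re}\eta_m$. By Cauchy's theorem, only their order matters.

To identify $J$, replace $1/\Omega$ in \eqref{ML} by $e^{q_2\bp_2/2}$, the eigenvalue of $e^{q_2\mathsf K_2}$. After rescaling, its value at $\bp_2=\sum_i(a_i^2-b_i^2)$ is $\prod_ie^{q_2n_iy_i}$. The proof of Proposition \ref{prop:res} then shows that \eqref{ELSV}, divided by $r!$, equals \eqref{coef} with $A_I=C_I$ and $x=ye^{-y}$. The critical point is now $y=1$, where $x=e^{-1}$ and $\kappa=1$. On the circles $|y_i|=1-\frac{m+1-i}{\sqrt N}$, the same estimates give
$e^NN^{3k-3m/2}(J(\xi)+o(1))$.
Stirling's formula applied to \eqref{ELSV} now yields
\begin{align*}
J(\xi)=\prod_{i=1}^m\sqrt{\frac{\xi_i}{2\pi}}\int_{\overline{\mathcal M}_{g,m}}\frac1{\prod_i(1-\xi_i\psi_i)} .
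\end{align*}
The integral is homogeneous of degree $3g-3+m$. It is positive, since the intersection numbers of $\psi$-classes are non-negative and not all zero. Inserting this into \eqref{limit} proves the theorem.
\end{proof}

\end{document}
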